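\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,textwidth=14.5cm,textheight=24cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}
\newtheorem*{qst*}{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\calh}{\mathcal{H}}
\newcommand{\calk}{\mathcal{K}}
\newcommand{\calq}{\mathcal{Q}}
\newcommand{\m}{^{-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\grp}[1]{\langle #1\rangle}
\newcommand{\bet}{b_1^{(2)}}
\newcommand{\Sym}{\mathrm{Sym}}

\begin{document}

\title{Verbally complete groups with positive first $\ell^2$-Betti number}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

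\begin{abstract}
For every $d\ge2$ and $\eps>0$ we construct a $d$-generated group $G$, with first $\ell^2$-Betti number greater than $d-1-\eps$, which is the union of the conjugates of one copy of Hall's universal locally finite group.

In this group every non-trivial word map is surjective, the square of every non-trivial conjugacy class is the whole group, and the only extremal characters are the trivial one and the regular one. Its conjugacy growth is almost logarithmic along a sequence of radii. In particular, a finitely generated group with positive first $\ell^2$-Betti number need not have infinite commutator width, an unbounded bi-invariant metric, or exponential conjugacy growth.

The proof uses Dehn fillings of hyperbolic groups. We show that dihedral $2$-groups make it possible to enlarge finite subgroups, and to conjugate them to each other, while losing an arbitrarily small space of cocycles.
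\end{abstract}

\section{Introduction}

A first-order sentence in the language of groups is \emph{positive} if it is written without negation. An example is $\forall x\,\exists y\,\exists z\ x=[y,z]$. In 1966 Merzlyakov \cite{Me} proved that a positive sentence which holds in a non-abelian free group holds in every group. His theorem has since been extended to non-cyclic torsion-free hyperbolic groups \cite{Se}, to many groups acting on trees \cite{CGN}, and to all acylindrically hyperbolic groups \cite{AF}.

This is one of several results showing that such groups have a rich supply of conjugacy classes. Acylindrically hyperbolic groups have infinite commutator width and carry unbounded bi-invariant metrics, because they have many quasimorphisms \cite{BF}. They have uncountably many normal subgroups \cite{DGO}, hence many characters. When finitely generated, they have exponential conjugacy growth \cite{HO}.

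There is also an analytic way for a group $G$ to resemble a free group, namely to have positive first $\ell^2$-Betti number $\bet(G)$. If $G$ has $d\ge2$ generators, then $\bet(G)\le d-1$, with equality only for the free group $\F_d$. The two kinds of resemblance have much in common. A group with $\bet(G)>0$ has no infinite amenable normal subgroup \cite{CG} and is not boundedly generated \cite{PT}. It is acylindrically hyperbolic if it is finitely presented and virtually maps onto $\Z$ \cite{Os15}. This leads to the following question.

\begin{qst*}
Let $G$ be finitely generated, with $\bet(G)>0$. Must $G$ have infinite commutator width? Must it have an unbounded bi-invariant metric, or an extremal character other than the trivial and regular ones? Must its conjugacy growth be exponential?
\end{qst*}

Two families of constructions come close to this question. The first one keeps $\bet$ large. It has produced finitely generated periodic groups (Osin \cite{Os09}), residually finite $p$-groups (L\"uck and Osin \cite{LO}), and simple groups (Osin and Thom \cite{OT}) with $\bet>0$. Every element of a $3$-group is a square, so these examples already satisfy some positive sentences which fail in free groups. As far as we know, however, none of them has been shown to have finite commutator width.

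The second family solves equations. It has produced finitely generated \emph{verbally complete} groups, in which every non-trivial word map is onto (Mikhajlovskii and Olshanskii \cite{MO}), and infinite finitely generated groups in which elements of the same order are conjugate (Osin \cite{Os10}). Here one adjoins a solution, and then imposes a relation which identifies it with a long word in the old generators. Each such relation may lower $\bet$ by $1$, and infinitely many of them are needed.

We show that the two goals are compatible, so that the answer to every part of the question is negative. For all $d\ge2$ and $\eps>0$ there is a $d$-generated group $G$ with $\bet(G)>d-1-\eps$ such that:
\begin{itemize}
\item $G$ is verbally complete, and in particular every element is a commutator;
\item $C^2=G$ for every non-trivial conjugacy class $C$;
\item every character of $G$ is a convex combination of the trivial and regular characters;
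\item the conjugacy growth of $G$ is almost logarithmic along a sequence of radii.
\end{itemize}
The first three properties have a common source: every element of $G$ is conjugate into a fixed copy of Hall's universal locally finite group.

Our groups are periodic, and the proof depends on elements of order $2$. It does not answer the question for torsion-free groups, and it does not decide whether a finitely generated group with $\bet>0$ may have finitely many conjugacy classes.

\tableofcontents

\section{Overview of the paper}

\paragraph{The main theorem.}
Hall's universal group $\U$ is the unique countable locally finite group which contains every finite group, and in which any two isomorphic finite subgroups are conjugate \cite{Ha}.

\begin{thm}[see Section \ref{proof}]\label{main}
Let $\Gamma$ be a non-cyclic torsion-free hyperbolic group, given by a presentation with $d$ generators and $r$ relators. Fix $\eps>0$, a finite subset $A\subset\Gamma$, and a function $\omega:\mathbb N\to\mathbb R$ tending to infinity. There is an epimorphism $\Gamma\to G$, injective on $A$, such that:
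\begin{enumerate}
\item $\bet(G)>d-r-1-\eps$;
\item $G$ has a subgroup $U\simeq\U$ such that $G=\bigcup_{g\in G}gUg\m$;
\item for infinitely many $R$, the ball of radius $R$ in $G$ meets at most $\omega(R)\log R$ conjugacy classes.
\end{enumerate}
\end{thm}

The ball is taken with respect to the images of the given generators. The main case is $\Gamma=\F_d$, where the first assertion is optimal. The second assertion has the following consequences.

\begin{cor}[see Section \ref{conseq}]\label{maincor}
Let $G$ be as in Theorem \ref{main}.
\begin{enumerate}
\item $G$ is periodic, and two elements are conjugate if and only if they have the same order.
\item For every non-trivial $v\in\F_k$, the word map $v:G^k\to G$ is onto.
\item If $C,D$ are non-trivial conjugacy classes, then $CD$ contains $G\setminus\{1\}$, and $C^2=G$. In particular $G$ is simple, and all bi-invariant metrics on $G$ are bounded.
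\item Every character of $G$ is a convex combination of the trivial and regular characters.
\item Every measure-preserving action of $G$ on a standard probability space is essentially free outside the set of global fixed points.
\end{enumerate}
\end{cor}

\paragraph{Inexpensive relations.}
The group $G$ is a direct limit of hyperbolic quotients $H$ of $\Gamma$, and we follow the von Neumann dimension of the space of cocycles $H\to\ell^2G$. Each step replaces a virtually free subgroup $Q$ by a virtually free quotient $\bar Q$. The dimension then drops by at most the difference of Euler characteristics $\chi(\bar Q)-\chi(Q)$ (Lemma \ref{drop}). For $Q=\Z$ and $\bar Q=\Z/N\Z$ this difference is $1/N$, which is the estimate behind \cite[Theorem 3.2]{PT}, \cite{Os09} and \cite{OT}.

Consider two more examples. If $Q=B\times\F_3$ with $B$ finite, then killing a basis element of $\F_3$ only changes $\chi$ by $1/|B|$. So relations which are not proper powers are inexpensive, provided that they commute with a large finite group. Next, let $Q$ be an infinite dihedral group generated by involutions $i$ and $j$. Imposing $(ij)^N=1$ changes $\chi$ by $1/(2N)$. If $N$ is even, it also creates an involution commuting with both $i$ and $j$.

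\paragraph{Flexible subgroups.}
The second example produces the centralizers needed in the first one. By iterating it, we give any finite $2$-subgroup a large centralizer at an arbitrarily small price (Proposition \ref{flex}). The same mechanism accounts for the large centralizers of finite $2$-subgroups in free Burnside groups of even exponent, found by Ivanov and Olshanskii \cite{IO}. Dunwoody's folding sequences \cite{Du} are an earlier use of chains of virtually free quotients with growing finite subgroups.

\paragraph{Enlarging and merging.}
Using these centralizers, we embed a finite subgroup $K$ into any prescribed finite group. The price depends only on the order of a Sylow $2$-subgroup of $K$ (Proposition \ref{enlarge}). We then show that two elements of order $2^k$ may be made conjugate at an arbitrarily small price (Proposition \ref{conj}). Together, these facts let us conjugate finitely many finite subgroups into a single one (Proposition \ref{merge}).

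Each operation creates new finite subgroups, which will have to be merged later. We can afford this because their Sylow $2$-subgroups may be taken as large as we wish.

\section{Preliminaries}

We write $K^c=c\m Kc$. A sequence of homomorphisms $\varphi_n$ defined on a group $Q$ is \emph{discriminating} if, for each $q\ne1$, one has $\varphi_n(q)\ne1$ for all large $n$. Virtually free groups are always finitely generated, and may be finite.

\subsection{Hyperbolic groups and almost malnormal families}\label{hyp}

Let $H$ be a hyperbolic group. It has finitely many conjugacy classes of finite subgroups, and the stable translation lengths of its elements of infinite order are bounded away from $0$ (see \cite[III.$\Gamma$.3]{BH}). Every element $g$ of infinite order lies in a unique maximal virtually cyclic subgroup $E(g)$. Two such elements are \emph{commensurable} if they have conjugate non-trivial powers.

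A family of subgroups $Q_1,\dots,Q_k$ is \emph{almost malnormal} if $Q_i\cap Q_j^h$ is finite unless $i=j$ and $h\in Q_i$. For instance, pairwise non-commensurable elements $g_i$ give an almost malnormal family of quasiconvex subgroups $E(g_i)$. A hyperbolic group is hyperbolic relative to any finite almost malnormal family of quasiconvex subgroups \cite[Theorem 7.11]{Bo}. Conversely, the peripheral subgroups of a relatively hyperbolic group form an almost malnormal family \cite[Proposition 2.36]{Os06}.

\begin{rem}\label{inside}
Let $Q<H$ be almost malnormal. If $g\in Q$ has infinite order, then $E(g)\subset Q$. Two elements of $Q$ which are commensurable in $H$ are commensurable in $Q$.
\end{rem}

We denote by $\calh$ the class of hyperbolic groups which are not virtually cyclic and have no non-trivial finite normal subgroup.

\begin{lem}\label{base}
Every $H\in\calh$ contains infinitely many pairwise non-commensurable elements $g$ of infinite order with $E(g)=\grp g$.
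\end{lem}

\begin{proof}
By \cite[Theorem 6.14]{DGO}, the group $H$ contains a hyperbolically embedded, hence almost malnormal, free subgroup $F(a,b)$. Take the elements $a^kb$ for $k\ge1$ and use Remark \ref{inside}.
\end{proof}

\subsection{Alternating words}

Let $H$ be hyperbolic relative to $E_0,\dots,E_s$, and let $X$ be a finite symmetric generating set. The \emph{relative Cayley graph} is the Cayley graph of $H$ over the alphabet $X\sqcup E_0\sqcup\dots\sqcup E_s$. A letter from $E_j$, or an edge labelled by such a letter, is \emph{peripheral of index $j$}. Two peripheral edges are \emph{connected} if they have the same index $j$ and their vertices lie in the same left coset of $E_j$.

We call a word \emph{alternating} if it has no subword of the following three kinds: two letters from $X$; two peripheral letters of the same index; a word $exe'$, where $e,e'$ have the same index $j$ and $x\in X$ represents an element of $E_j$.

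\begin{lem}[{\cite[Lemma 4.21]{DGO}}]\label{words}
There is a finite set of peripheral letters such that the following hold for paths labelled by alternating words avoiding these letters.
\begin{enumerate}
\item Every such path is a $(4,1)$-quasigeodesic of the relative Cayley graph.
\item For every $\kappa$ there is $\ell$ with the following property. Let $p,p'$ be two such paths, whose origins are at distance at most $\kappa$ and whose endpoints are at distance at most $\kappa$. If $p$ has length at least $\ell$, then four successive peripheral edges of $p$ are connected, in order, to four successive peripheral edges of $p'$.
\end{enumerate}
\end{lem}

\subsection{Dehn filling}

\begin{thm}[\cite{Os07,DGO}, see also \cite{GM}]\label{dehn}
Let $H$ be a finitely generated group which is hyperbolic relative to $Q_1,\dots,Q_k$, and let $A\subset H$ be finite. There is a finite set $\Phi\subset H\setminus\{1\}$ with the following property. Let $N_i\lhd Q_i$ be disjoint from $\Phi$, and let $\bar H$ be the quotient of $H$ by the normal closure of $\bigcup N_i$. Then:
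\begin{enumerate}
\item the groups $Q_i/N_i$ embed naturally into $\bar H$, and $\bar H$ is hyperbolic relative to them;
\item the quotient map is injective on $A$;
\item every element of finite order of $\bar H$ is the image of an element of finite order of $H$, or is conjugate into some $Q_i/N_i$.
\end{enumerate}
\end{thm}

The first two assertions are Theorem 1.1 of \cite{Os07}. For the third one, an element of finite order lifts to an element with bounded orbits in the relative Cayley graph \cite[Theorems 7.15 and 7.19]{DGO}. Such a lift has finite order or is conjugate into some $Q_i$ \cite[Corollary 4.20]{Os06}. If all the groups $Q_i/N_i$ are hyperbolic, so is $\bar H$ \cite[Corollary 2.41]{Os06}.

\subsection{Cocycles and Euler characteristic}\label{cocycles}

Let $G$ be a countable group, and let $H$ be a finitely generated group with a homomorphism to $G$. Then $H$ acts on $\ell^2G$ on the left. We denote by $Z(H)$ the space of maps $c:H\to\ell^2G$ such that $c(gh)=c(g)+g\,c(h)$. Evaluation on $d$ generators identifies $Z(H)$ with a closed subspace of $(\ell^2G)^d$ which is invariant under the right action of $G$. It therefore has a von Neumann dimension, which we denote by $z(H)$.

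This dimension is additive in exact sequences and continuous along decreasing intersections \cite[Theorem 1.12]{Lu}. If $H$ has $d$ generators and $r$ relators, then $Z(H)$ is the kernel of a map $(\ell^2G)^d\to(\ell^2G)^r$, so $z(H)\ge d-r$. If $G$ is infinite and finitely generated, then (see \cite{BV,PT})
\begin{equation}\label{betti}
\bet(G)=z(G)-1 .
\end{equation}

A virtually free group $Q$ is the fundamental group of a finite graph of finite groups. Its Euler characteristic is $\chi(Q)=\sum_v1/|Q_v|-\sum_e1/|Q_e|$, where the sums run over vertices and non-oriented edges.

\begin{lem}\label{euler}
If $Q$ is virtually free and $Q\to G$ is injective on finite subgroups, then $z(Q)=1-\chi(Q)$.
\end{lem}

\begin{proof}
If $Q$ is finite, every cocycle is a coboundary. The $Q$-invariant vectors have dimension $1/|Q|$, so $z(Q)=1-1/|Q|$. We now argue by induction on the number of edges.

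If $Q=Q'*_BQ''$ with $B$ finite, then $Z(Q)$ is the kernel of the map $Z(Q')\oplus Z(Q'')\to Z(B)$ given by the difference of the restrictions. This map is onto because coboundaries extend. So $z(Q)=z(Q')+z(Q'')-1+1/|B|$, as required.

Suppose that $Q$ is an HNN extension of $Q'$, with $tbt\m=\varphi(b)$ for $b$ in a finite group $B$. A cocycle $c\in Z(Q')$ extends with $c(t)=\xi$ if and only if $(1-\varphi(b))\xi=c(\varphi(b))-t\,c(b)$ for all $b\in B$. The right-hand side is a cocycle of $\varphi(B)$, hence a coboundary. So the solutions $\xi$ form a coset of the space of $\varphi(B)$-invariant vectors, and $z(Q)=z(Q')+1/|B|$.
\end{proof}

\subsection{Hall's group}\label{hall}

Every countable locally finite group embeds into $\U$, and two elements of $\U$ with the same order are conjugate \cite{Ha}. We shall recognize $\U$ as follows.

\begin{lem}\label{recog}
Let $L_1<L_2<\cdots$ be finite groups of unbounded order. Suppose that $L_{n+1}=\Sym(\Omega_n)$, with $L_n$ acting freely on $\Omega_n$. Then $\bigcup L_n\simeq\U$.
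\end{lem}

\begin{proof}
The union is countable and locally finite, and it contains all finite groups. Two free actions of a group on the same finite set are conjugate. So isomorphic subgroups of $L_n$ are conjugate in $L_{n+1}$.
\end{proof}

\section{Fillings and their price}

\subsection{Fillings}

\begin{dfn}[Admissible family, filling]\label{filling}
Let $H\in\calh$. A finite non-empty family $\calq$ of infinite, virtually free, quasiconvex subgroups is \emph{admissible} if there is an element $g_0$ of infinite order such that $\calq$ together with $\grp{g_0}$ is an almost malnormal family.

A \emph{filling} along $\calq$ is an epimorphism $\pi:H\to\bar H$, with $\bar H\in\calh$, such that:
\begin{enumerate}
\item[(F1)] $\ker\pi$ is normally generated by its intersections with the groups $Q\in\calq$, and each $\bar Q=\pi(Q)$ is virtually free;
\item[(F2)] $\pi$ is injective on every finite subgroup;
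\item[(F3)] every element of finite order of $\bar H$ is the image of an element of finite order, or is conjugate into some $\bar Q$.
\end{enumerate}
A \emph{chain} is a finite (possibly empty) composition of fillings.
\end{dfn}

Thanks to (F2), we may identify a finite subgroup with its images along a chain. The element $g_0$ only serves to keep the quotients in $\calh$.

\begin{prop}\label{fill}
Let $\calq$ be admissible in $H\in\calh$, and let $A\subset H$ be finite. For each $Q\in\calq$, let $\varphi_{Q,n}:Q\to\bar Q_n$ be a discriminating sequence of epimorphisms onto virtually free groups.

For $n$ large, killing the kernels of the maps $\varphi_{Q,n}$ defines a filling $H\to\bar H$ which is injective on $A$. The image of $Q$ is $\bar Q_n$, and it is almost malnormal in $\bar H$.
\end{prop}

\begin{proof}
Enlarge $A$ so that it contains a non-trivial element of some $Q\in\calq$, and a conjugate of each finite subgroup. Apply Theorem \ref{dehn} to $\calq$ together with $\grp{g_0}$, using the trivial normal subgroup of $\grp{g_0}$. We obtain a hyperbolic group $\bar H$, and it only remains to check that $\bar H\in\calh$.

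The image of $\grp{g_0}$ is infinite cyclic and almost malnormal. It is a proper subgroup, because it has trivial intersection with the non-trivial group $\bar Q_n$. So $\bar H$ is not virtually cyclic. A finite normal subgroup commutes with a non-trivial power of the image of $g_0$. It therefore lies in the image of $\grp{g_0}$, and is trivial.
\end{proof}

\subsection{Loss and debt}

The \emph{weight} of a finite group $K$ is $w(K)=1/|B|$, where $B$ is a Sylow $2$-subgroup of $K$.

\begin{dfn}[Loss, debt]
The \emph{loss} of a filling along $\calq$ is $\sum_{Q\in\calq}(\chi(\bar Q)-\chi(Q))$. In each $\bar Q$, choose representatives of the conjugacy classes of maximal finite subgroups. These are the \emph{new groups} of the filling, and the sum of their weights is its \emph{debt}.

The loss and the debt of a chain are the sums of those of its fillings. Its new groups are the images of their new groups.
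\end{dfn}

\begin{rem}\label{torsion}
Let $H\to\bar H$ be a chain. By (F3) and induction, every element of finite order of $\bar H$ is the image of an element of finite order of $H$, or is conjugate into a new group.
\end{rem}

\begin{lem}\label{drop}
Let $H\to\bar H$ be a chain with loss $\alpha$, and let $\bar H\to G$ be injective on finite subgroups. Then $z(\bar H)\ge z(H)-\alpha$.
\end{lem}

\begin{proof}
By (F2), it suffices to treat one filling $\pi$. Since $\ker\pi$ acts trivially on $\ell^2G$, any $c\in Z(H)$ restricts to a homomorphism on $\ker\pi$, and $c(hxh\m)=h\,c(x)$ for $x\in\ker\pi$. By (F1), the cocycle $c$ therefore factors through $\bar H$ if and only if its restriction to each $Q$ factors through $\bar Q$. In other words, $Z(\bar H)$ is the kernel of
$$Z(H)\longrightarrow\bigoplus_{Q\in\calq}Z(Q)/Z(\bar Q).$$
The target has dimension $\alpha$ by Lemma \ref{euler}.
\end{proof}

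\begin{dfn}[Price]
Let $H\in\calh$. A property of quotients of $H$ may be \emph{achieved at price $\alpha$} if, for every $\delta>0$ and every finite $A\subset H$, there is a chain $H\to\bar H$ which has this property, is injective on $A$, and has loss at most $\alpha+\delta$ and debt at most $\delta$.
\end{dfn}

Prices add when chains are composed. Inclusions of finite subgroups and conjugacy relations, once achieved, persist along further chains. All our fillings come from Proposition \ref{fill}, so they may be taken injective on any given finite set; we do not repeat this each time.

\subsection{Filling virtually cyclic subgroups}

\begin{lem}\label{vc}
Let $Q$ be an admissible virtually cyclic subgroup of $H\in\calh$, and let $\delta>0$. There is a filling along $Q$, with loss at most $\delta$, such that $\bar Q$ is finite and $w(\bar Q)\le\delta$.
\end{lem}

\begin{proof}
Choose an infinite cyclic normal subgroup $\grp h$ of $Q$, and apply Proposition \ref{fill} to $\bar Q_n=Q/\grp{h^{2^n}}$. We have $\chi(Q)=0$, and $2^n$ divides $|\bar Q_n|$.
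\end{proof}

Filling many such subgroups at once gives control over the orders.

\begin{lem}\label{ball}
Let $H\in\calh$ be endowed with a word metric. There is a constant $C$ such that, for every $R\ge2$, the following may be achieved at price $0$: all elements of length at most $R$ have images of finite order, and these orders take at most $C\log R$ values.
\end{lem}

\begin{proof}
Let $M$ bound the orders of the finite subgroups of $H$, and let $n_0=(M!)^2$. Each group $E(g)$ has a subgroup $T\rtimes\grp h$ of index at most $2$ which contains all its elements of infinite order, with $T$ finite. The element $h^{M!}$ is central in this subgroup. The other elements of $E(g)$ invert $h^{M!}$ modulo $T$, so they invert $h^{n_0}$. Thus $\grp{h^{n_0}}$ is normal in $E(g)$.

Let $\calq$ consist of representatives of the conjugacy classes of the groups $E(g)$, where $g$ has infinite order and length at most $R$. If $\calq$ is empty, use the empty chain. Otherwise $\calq$ is admissible by Lemma \ref{base}. Apply Proposition \ref{fill}, killing $h^N$ in each member of $\calq$, with $N=2^nn_0$ and $n$ large. The loss and the debt are at most $2^{-n}|\calq|$.

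An element of infinite order and length at most $R$ is conjugate to some $\tau h^j$, with $\tau\in T$ and $j\ne0$. The lower bound on stable translation lengths gives $|j|\le C_1R$, with $C_1$ independent of $R$. The image of $\tau h^j$ has order $tN/\gcd(N,j)$ for some $t\le M$. Now $\gcd(N,j)$ is the product of an odd divisor of $n_0$ and a power of $2$ not exceeding $C_1R$. So these orders take at most $Mn_0(1+\log_2(C_1R))$ values. Elements of finite order contribute at most $M$ more.
\end{proof}

\section{Flexible subgroups}

\begin{dfn}[Flexible subgroup]
A finite subgroup $B$ of $H\in\calh$ is \emph{flexible} if there are infinitely many pairwise non-commensurable elements $g$ of infinite order such that $E(g)=B\times\grp g$.
\end{dfn}

By Lemma \ref{base}, the trivial subgroup is flexible.

\subsection{General position}

Flexibility provides admissible subgroups. The next lemma is a variant of the constructions of almost malnormal free subgroups in \cite{Ol,AMO,DGO}, adapted to amalgams over $B$.

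\begin{lem}\label{position}
Let $B$ be flexible in $H\in\calh$. Let $K_1,\dots,K_m$ be finite subgroups containing $B$, with $m\ge1$ and repetitions allowed, and let $k\ge0$. The centralizer of $B$ contains elements $c_1=1,c_2,\dots,c_m$ and a free subgroup $F$ of rank $k$ such that the groups $K_i^{c_i}$ and $F$ generate the amalgam
$$Q=K_1^{c_1}*_B\cdots*_BK_m^{c_m}*_B(B\times F).$$
They may be chosen so that $Q$ is admissible, provided that this amalgam is infinite.
\end{lem}

\begin{proof}
Let $s=m+3k$. Choose pairwise non-commensurable elements $g_0,\dots,g_s$ such that $E_0=E(g_0)$ equals $\grp{g_0}$, and $E_j=E(g_j)$ equals $B\times\grp{g_j}$ for $j\ge1$. Then $H$ is hyperbolic relative to $E_0,\dots,E_s$. For $j\ge1$, the elements of finite order of $E_j$ are those of $B$. In particular, $E_i\cap E_j=B$ for distinct $i,j\ge1$.

Let $X$ be a finite symmetric generating set containing every $K_i$. Put $y_j=g_j^n$, with $n$ so large that the letters $y_j^{\pm1}$ avoid the finite set of Lemma \ref{words}. For $1\le l\le k$, put
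$$f_l=y_{m+3l-2}\;y_{m+3l-1}\;y_{m+3l}.$$
We call the indices $m+3l-1$ \emph{inner}.

Let $P$ be the abstract amalgam of $K_1,\dots,K_m$ and $B\times\F_k$ over $B$. Since the $y_j$ centralize $B$, there is a homomorphism $\theta:P\to H$ which sends $x\in K_i$ to $y_i\m xy_i$ and the basis of $\F_k$ to $f_1,\dots,f_k$. Let $Q$ be its image. We prove the lemma with $c_i=y_i$; conjugating by $y_1\m$ then gives $c_1=1$.

\emph{Normal forms.} A \emph{syllable} is an element of some $K_i\setminus B$, a basis element of $\F_k$, or the inverse of a basis element. Every element of $P$ may be written $\sigma_1\cdots\sigma_\ell\, b$, with $b\in B$, where no two consecutive syllables come from the same factor $K_i$ or are mutually inverse elements of $\F_k$. Replace each syllable by the three-letter word $y_i\m xy_i$ or $f_l^{\pm1}$, viewing $x$ as a letter of $X$. The resulting word is alternating. Indeed, $x\notin E_i$ for $x\in K_i\setminus B$, and the two peripheral letters which meet between consecutive syllables have different indices.

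\emph{Injectivity and quasiconvexity.} By Lemma \ref{words}, the length of $\theta(\sigma_1\cdots\sigma_\ell\, b)$ in the relative Cayley graph is at least $\ell/4$ minus a constant. The same lower bound then holds for its length over $X$. So $\ker\theta$ is finite and $Q$ is undistorted, hence quasiconvex. A finite subgroup of $P$ is conjugate into some $K_i$, and $\theta$ is injective on $K_i$. Thus $\ker\theta$ is trivial.

The lower bound also shows that elements of infinite order of $Q$ have unbounded orbits in the relative Cayley graph. So $Q$ has trivial intersection with every conjugate of $\grp{g_0}$.

\emph{Almost malnormality.} Suppose that $Q\cap hQh\m$ is infinite. As $Q$ is virtually free, there are $q,q'\in Q$ of infinite order with $q=hq'h\m$. Write $q^t$ and $q'^t$ in normal form. Let $p$ and $p'$ be the paths labelled by the associated alternating words, starting at $1$ and $h$ respectively. They end within distance $1$ of $q^t$ and of $hq'^t=q^th$. So their origins, and their endpoints, are at a distance bounded independently of $t$. For $t$ large, Lemma \ref{words} gives four successive peripheral edges of $p$ which are connected to four successive peripheral edges of $p'$.

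A syllable contributes at most three peripheral edges. Among the four edges of $p$, two successive ones therefore come from different syllables. They meet at a vertex $v\in Q$, and their indices $i,j$ are distinct and not inner. The corresponding edges of $p'$ have the same indices. Within one syllable, two successive peripheral edges have equal indices or include an inner one. So these two edges of $p'$ also come from different syllables, and they meet at a vertex $v'\in hQ$. Since both pairs of edges are connected, $v\m v'\in E_i\cap E_j=B$. Hence $h\in Q$.
\end{proof}

\subsection{Making a $2$-subgroup flexible}

\begin{prop}\label{flex}
Let $D$ be a finite $2$-subgroup of $H\in\calh$. Flexibility of $D$ may be achieved at price $0$.
\end{prop}

\begin{proof}
We argue by induction on $|D|$, starting from Lemma \ref{base}. Let $B<D$ have index $2$. After a chain of arbitrarily small loss and debt, we may assume that $B$ is flexible. Lemma \ref{position}, applied to four copies of $D$, gives an admissible subgroup
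$$Q=D*_BD^{c_1}*_BD^{c_2}*_BD^{c_3},$$
where we have renumbered the conjugators. Each $c_j$ centralizes $B$.

Fix $a\in D\setminus B$, and put $a_j=a^{c_j}$ and $x_j=a\m a_j$. The elements $a$ and $a_j$ induce the same automorphism of $B$, and they have the same square. So $x_j$ centralizes $B$, and
$$a\m x_ja=a^{-2}a_ja=a_j\m a=x_j\m .$$
Let $D$ act on the free group $F(x_1,x_2,x_3)$ through $D/B$, by inverting each basis element. We obtain a homomorphism $F(x_1,x_2,x_3)\rtimes D\to Q$. It is an isomorphism, whose inverse is the identity on $D$ and sends $a_j$ to $ax_j$.

Imposing $x_j^{2^n}=1$ for $j=1,2,3$ gives a discriminating sequence of quotients
$$\bar Q_n=P_n\rtimes D,\qquad P_n=\Z/2^n\Z*\Z/2^n\Z*\Z/2^n\Z .$$
Fill along $Q$, with $n$ large, to obtain $\bar H$. We have $\chi(Q)=-2/|D|$ and $\chi(\bar Q_n)=(3\cdot2^{-n}-2)/|D|$. The group $\bar Q_n$ is the amalgam over $D$ of the three $2$-groups $\grp{x_j}\rtimes D$, and these are the new groups. So the loss and the debt are both equal to $3\cdot2^{-n}/|D|$.

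It remains to check that $D$ is flexible in $\bar H$. The involutions $e_j=x_j^{2^{n-1}}$ commute with $D$, and so do the elements $g_k=(e_1e_2)^ke_3$ for $k\ge1$. These elements are cyclically reduced in the free product $P_n$. Inspecting cyclic words shows three things: $g_k$ is not a proper power, no non-trivial power of $g_k$ is conjugate to its inverse, and the $g_k$ are pairwise non-commensurable in $P_n$. In particular, the maximal virtually cyclic subgroup of $P_n$ containing $g_k$ is $\grp{g_k}$.

Since $\bar Q_n=P_nD$ and $D$ centralizes every $g_k$, the $g_k$ are pairwise non-commensurable in $\bar Q_n$, and $E(g_k)=D\times\grp{g_k}$ in $\bar Q_n$. By Remark \ref{inside}, the same holds in $\bar H$.
\end{proof}

\begin{rem}
The price is $0$ because $B$ has index $2$ in $D$. If the index were $p$, then $\chi(D*_BD)=(2/p-1)/|B|$, and making this amalgam finite would have a loss greater than $(1-2/p)/|B|$. This is the reason for using the prime $2$ in the definition of the weight.
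\end{rem}

\section{Enlarging and merging finite subgroups}

Throughout this section, $H$ is a group in $\calh$.

\subsection{An absorption lemma}

\begin{lem}\label{absorb}
Let $K,K'$ be finite subgroups of $H$ which contain a $2$-subgroup $B$. Let $S$ be an abstract finite group containing $K$, generated by $K$ and $k\ge0$ elements which centralize $B$. Let $\iota:K'\to S$ be an embedding equal to the identity on $B$.

For every $\delta>0$ there is a chain $H\to\bar H$, with loss at most $(k+1)/|B|+\delta$ and debt at most $w(S)+\delta$, such that the inclusion $K\to\bar H$ extends to an embedding of $S$, and $K'$ is conjugate to $\iota(K')$ in $\bar H$.
\end{lem}

\begin{proof}
By Proposition \ref{flex}, we may assume that $B$ is flexible. This accounts for the terms $\delta$. Lemma \ref{position} gives an admissible subgroup
$$Q=K*_BK'^{\,c}*_B\big(B\times F(a,b,t_1,\dots,t_k)\big).$$
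Let $\bar Q=S*_B(B\times F(a,b))$. We construct a discriminating sequence of epimorphisms $Q\to\bar Q$. They factor through
$$\hat Q=S*_B(B\times F'),\qquad F'=F(a,b,t_0,t_1,\dots,t_k).$$

First define $\psi:Q\to\hat Q$ as the identity on $K,a,b,t_1,\dots,t_k$, with $\psi(x^c)=t_0\m\iota(x)t_0$ for $x\in K'$. This map is injective. Indeed, consider the image of a reduced word of $Q$. Its letters from $S$ lie outside $B$. Up to a factor in $B$, two successive such letters are separated by an element $t_0^{\mu}ft_0^{-\nu}$, where $\mu,\nu\in\{0,1\}$ and $f\in F(a,b,t_1,\dots,t_k)$. This element is trivial only if $f=1$ and $\mu=\nu$, which does not happen for a reduced word. The normal form theorem for $\hat Q$ then applies.

Next, let $u_1,\dots,u_k\in S$ be the given elements centralizing $B$. There is an automorphism $\beta$ of $\hat Q$ which fixes $S,a,b,t_0$ and sends $t_i$ to $u_it_i$ for $i\ge1$.

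Finally, there is a discriminating sequence of retractions $F'\to F(a,b)$; this classical fact follows from Baumslag's lemma \cite{Ba}. Extended by the identity on $S$, they give retractions $\rho_n:\hat Q\to\bar Q$. These are discriminating, because a given reduced word of $\hat Q$ has a reduced image for $n$ large.

The sequence $\varphi_n=\rho_n\circ\beta\circ\psi$ is thus discriminating. The image of $\varphi_n$ contains $K$, $a$, $b$ and the elements $u_i\rho_n(t_i)$, with $\rho_n(t_i)\in F(a,b)$. So $\varphi_n$ is onto. It is the identity on $K$, and it sends $K'^{\,c}$ to a conjugate of $\iota(K')$.

Apply Proposition \ref{fill}. The only new group is $S$, and the loss is
$$\Big(\frac1{|S|}-\frac2{|B|}\Big)-\Big(\frac1{|K|}+\frac1{|K'|}-\frac{k+3}{|B|}\Big)\le\frac{k+1}{|B|}.\qedhere$$
\end{proof}

\subsection{Enlarging a finite subgroup}

\begin{prop}\label{enlarge}
Let $K<H$ be finite, and let $S$ be any finite group containing $K$. At price $2w(K)$, one may achieve that the inclusion $K\to\bar H$ extends to an embedding of $S$.
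\end{prop}

\begin{proof}
Let $T$ be cyclic of order $2^n$. We apply Lemma \ref{absorb} twice, each time with $K'=B$.

First take for $B$ a Sylow $2$-subgroup of $K$, and enlarge $K$ to $K\times T$, with $k=1$. The loss is at most $2w(K)+\delta$. Then take $B=T$, and enlarge $K\times T$ to $S\times T$, with $k=|S|$. The loss is at most $(|S|+1)2^{-n}+\delta$. Both debts are at most $2^{-n}+\delta$. We conclude by taking $n$ large and $\delta$ small.
\end{proof}

\subsection{Conjugating $2$-elements}

\begin{prop}\label{conj}
Let $x,y\in H$ have the same order $2^k$. Conjugacy of $x$ and $y$ may be achieved at price $0$.
\end{prop}

\begin{proof}
We argue by induction on $k$, the case $k=0$ being trivial. At price $0$, we may make $x^2$ and $y^2$ conjugate. Replacing $y$ by a conjugate, we get $x^2=y^2$. Again at price $0$, we may make $B=\grp{x^2}$ flexible. Lemma \ref{position} then gives an admissible subgroup $Q=\grp x*_B\grp{y^c}$. It is virtually cyclic because $B$ has index $2$ in both factors.

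Given $\delta>0$, Lemma \ref{vc} provides a filling, with loss and debt at most $\delta$, after which $x$ and $y^c$ lie in a finite group $V$ with $w(V)\le\delta$. By Proposition \ref{enlarge}, at price $2\delta$ we may enlarge $V$ to $\Sym(V)$, with $V$ acting on itself by left translations. The elements $x$ and $y^c$ have the same order, hence the same cycle type. So they are conjugate in $\Sym(V)$.
\end{proof}

\subsection{Merging}

\begin{prop}\label{merge}
Let $K_1,\dots,K_m$ be finite subgroups of $H$, and let $\iota_i:K_i\to S$ be embeddings into a finite group. At price $2\sum_iw(K_i)$, one may achieve the following: there is an embedding $j:S\to\bar H$ such that $j\circ\iota_1$ is the inclusion of $K_1$, and every $K_i$ is conjugate into $j(S)$.
\end{prop}

\begin{proof}
Let $T=\grp t$ be cyclic of order $2^n$. Apply Proposition \ref{enlarge} to each $K_i$ in turn. At total price $2\sum_iw(K_i)$, we get embeddings $j_i$ of $S\times T$ such that $j_i\circ\iota_i$ is the inclusion of $K_i$.

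By Proposition \ref{conj}, at price $0$ we may make every $j_i(t)$ conjugate to $j_1(t)$. Composing $j_2,\dots,j_m$ with inner automorphisms, we may assume that all the $j_i$ agree on $T$. Each $K_i$ is still conjugate into the image of $j_i$.

Now apply Lemma \ref{absorb} for $i=2,\dots,m$, with
$$B=j_1(T),\qquad K=j_1(S\times T),\qquad K'=j_i(S\times T),\qquad\iota=j_1\circ j_i\m .$$
We take $K$ itself as the finite overgroup, so that $k=0$. This makes $j_i(S\times T)$ conjugate to $j_1(S\times T)$. Each of these $m-1$ steps has loss and debt at most $2^{-n}+\delta$. We conclude by taking $n$ large and $\delta$ small, and by letting $j$ be the restriction of $j_1$ to $S$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

Note that $\Gamma\in\calh$. All its quotients are endowed with the images of the given generators, and all chains are taken injective on the image of $A$. Let $\eps_n=2^{-n-3}\eps$.

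\subsection{The construction}

We construct chains $\Gamma\to H_1\to H_2\to\cdots$, integers $R_n\ge n+1$, and finite families $\calk_n$ of finite subgroups of $H_n$. Each $\calk_n$ has a distinguished member $L_n$. We require the following.
\begin{enumerate}
\item[(a)] Every element of finite order of $H_n$ is conjugate into a member of $\calk_n$, and $\sum_{K\in\calk_n}w(K)\le\eps_n$.
\item[(b)] The elements of $H_n$ of length at most $R_n$ have finite order, and their orders take at most $\omega(R_n)\log R_n$ values.
\item[(c)] The chain $\Gamma\to H_1$ has loss at most $\eps_1$, and the chain $H_n\to H_{n+1}$ has loss at most $3\eps_n$.
\item[(d)] In $H_{n+1}$, every member of $\calk_n$ is conjugate into $L_{n+1}$. Moreover $L_n<L_{n+1}$, and $L_{n+1}$ is identified with a symmetric group $\Sym(\Omega_n)$ in such a way that $L_n$ acts freely on $\Omega_n$.
\end{enumerate}

To begin, apply Lemma \ref{ball} to $\Gamma$. Choose $R_1\ge2$ so that $\omega(R_1)$ exceeds the constant of that lemma, and take the loss and the debt at most $\eps_1$. Let $\calk_1$ be the family of new groups, and let $L_1$ be one of them. Since $\Gamma$ is torsion-free, this family is non-empty and (a) follows from Remark \ref{torsion}.

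Suppose that $H_n$ and $\calk_n$ have been constructed. Let $\Omega_n$ be the direct product of the members of $\calk_n$ and a large cyclic $2$-group, and let $S=\Sym(\Omega_n)$. Each $K\in\calk_n$ acts freely on $\Omega_n$ by left translations, and so embeds into $S$. We take the cyclic factor so large that $w(S)\le\eps_{n+1}/2$.

Let $\delta=\eps_{n+1}/4$. Apply Proposition \ref{merge} to these embeddings, with $K_1=L_n$. By (a), we get a chain $H_n\to H'$ with loss at most $2\eps_n+\delta$ and debt at most $\delta$. Let $L_{n+1}$ be the resulting copy of $S$.

Next apply Lemma \ref{ball} to $H'$. Choose $R_{n+1}\ge n+2$ so that $\omega(R_{n+1})$ exceeds the constant associated to $H'$, and take the loss and the debt at most $\delta$. This defines $H_{n+1}$, and (b), (c), (d) hold.

Let $\calk_{n+1}$ consist of $L_{n+1}$ and the new groups of the chain $H_n\to H_{n+1}$. Their weights add up to at most $\eps_{n+1}/2+2\delta=\eps_{n+1}$. By Remark \ref{torsion}, an element of finite order of $H_{n+1}$ is conjugate into a new group, or is the image of an element of finite order of $H_n$. In the second case it is conjugate into $L_{n+1}$, by (d) and by (a) for $H_n$. So (a) holds for $H_{n+1}$.

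\subsection{The limit}

Let $G$ be the direct limit of the groups $H_n$. The map $\Gamma\to G$ is injective on $A$. By (F2), each map $H_n\to G$ is injective on finite subgroups.

The groups $L_n$ therefore form an increasing sequence of subgroups of $G$. Their orders are unbounded because $w(L_n)\le\eps_n$. By (d) and Lemma \ref{recog}, their union $U$ is isomorphic to $\U$. In particular, $G$ is infinite.

Every element of $G$ is the image of an element of length at most $R_n$ in some $H_n$. By (b), (a) and (d), it is conjugate into $L_{n+1}$. This proves the second assertion of the theorem.

It follows that elements of $G$ with the same order are conjugate, since this is true in $\U$. The third assertion now follows from (b).

Finally, consider cocycles with values in $\ell^2G$. The spaces $Z(H_n)$ form a decreasing sequence of closed invariant subspaces of $Z(\Gamma)$, whose intersection is $Z(G)$. By Lemma \ref{drop} and (c),
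$$z(G)=\lim_{n\to\infty}z(H_n)\ \ge\ z(\Gamma)-\eps_1-3\sum_{n\ge1}\eps_n\ \ge\ d-r-\frac\eps2 .$$
By \eqref{betti}, this proves the first assertion.\qed

\section{Groups covered by the conjugates of Hall's group}\label{conseq}

We now prove Corollary \ref{maincor}. We only use the fact that $G$ is a countable group in which every element is conjugate into a subgroup $U\simeq\U$. The first assertion of the corollary is immediate from Subsection \ref{hall}.

\subsection{Word maps and conjugacy classes}

\begin{proof}[Proof of Assertion 2]
Let $v\in\F_k$ be non-trivial. The image of the word map is invariant under conjugation, and $G$ contains all finite groups. By Assertion 1, it suffices to find, for each $n\ge2$, a finite group in which $v$ takes a value of order $n$.

This is classical. The Magnus embedding sends the $i$-th basis element of $\F_k$ to $1+X_i$ in the ring of non-commutative power series over $\Z$. It sends $v$ to $1+h+\cdots$, where $h\ne0$ is homogeneous of some degree $c\ge1$ and the remaining terms have higher degree. Let $e$ be the greatest common divisor of the coefficients of $h$. Reduce the coefficients modulo $ne$, and discard the terms of degree greater than $c$. In the group of units of the resulting finite ring, $v$ takes the value $1+h$, which has order $n$.
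\end{proof}

\begin{proof}[Proof of Assertion 3]
Let the elements of $C$ and $D$ have orders $l$ and $m$, and let $g\ne1$ have order $n$. By a theorem of Miller \cite{Mi}, for any $l,m,n\ge2$ some finite group contains elements $x,y$ of orders $l,m$ such that $xy$ has order $n$. Embed this group into $U$. Then $x\in C$ and $y\in D$, and $g$ is conjugate to $xy$. So $g\in CD$.

Since $C=C\m$, we get $C^2=G$. Thus $G$ is simple. For a bi-invariant metric, the distance from $1$ to any element is at most twice the distance from $1$ to $C$.
\end{proof}

\begin{rem}
More generally, $G$ satisfies every sentence of the form $\forall x\,\exists y_1\dots\exists y_k\ \varphi$, with $\varphi$ quantifier-free and $x$ a single variable, which holds in the amenable group $\U$.
\end{rem}

\subsection{Characters and actions}

A \emph{character} of $G$ is a positive definite function $\tau$ which is constant on conjugacy classes and satisfies $\tau(1)=1$. The trivial character is the constant function $1$, and the regular character is the indicator function of the identity. A character of $G$ is determined by its restriction to $U$. The characters of $\U$ are known (see \cite{Th}), but a direct argument is short.

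\begin{proof}[Proof of Assertion 4]
Write $\tau(g)=\langle\sigma(g)\xi,\xi\rangle$, with $\sigma$ a unitary representation and $\xi$ a unit vector. Let $f(n)$ be the value of $\tau$ on elements of order $n$. It is real, because every element is conjugate to its inverse.

Fix $n,n'\ge2$, and choose a finite simple group $S$ containing elements $g,g'$ of orders $n,n'$. The group $U$ contains the direct sum of copies $S_1,S_2,\dots$ of $S$. For $x\in S$, let $x_i$ be the corresponding element of $S_i$.

The unit vectors $\sigma(g_i)\xi$ have pairwise inner products $f(n)$. So their averages converge to a vector $\eta$, with $\|\eta\|^2=\langle\eta,\xi\rangle=f(n)$. Let $x\in S$ have order $n$. For distinct $i,j,k$, the element $g_k\m x_ig_j$ has order $n$. Averaging over $j$ and $k$ gives $\langle\sigma(x_i)\eta,\eta\rangle=f(n)=\|\eta\|^2$, so $\sigma(x_i)\eta=\eta$. The elements of order $n$ generate $S$, so $\eta$ is fixed by every $S_i$.

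Define $\eta'$ from $g'$ in the same way. Since $\eta$ is fixed by every $g'_i$, we have $\langle\eta,\eta'\rangle=\langle\eta,\xi\rangle=f(n)$. By symmetry, $\langle\eta,\eta'\rangle=f(n')$. Thus $\tau$ is constant on $G\setminus\{1\}$, with value $\|\eta\|^2\in[0,1]$.
\end{proof}

The last assertion follows by a standard argument (compare \cite{DM}).

\begin{proof}[Proof of Assertion 5]
Discarding the set of global fixed points, we may assume that $G$ acts on $(Y,\mu)$ with no global fixed point. All orbits are then infinite, because $G$ is infinite and simple.

Let $\mathcal R$ be the orbit equivalence relation, with its usual measure. Let $\sigma$ be the representation of $G$ on $L^2(\mathcal R)$ given by the action on the first coordinate, and let $\xi$ be the indicator function of the diagonal. Then $\langle\sigma(g)\xi,\xi\rangle=\mu(\mathrm{Fix}\,g)$ is a character. By Assertion 4, it takes a constant value $\lambda$ on $G\setminus\{1\}$.

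The averages of the vectors $\sigma(g)\xi$ over larger and larger finite subsets of $G$ therefore converge to a vector $\eta$ which does not depend on the subsets. This vector is invariant, and $\|\eta\|^2=\lambda$. An invariant function on $\mathcal R$ is constant on almost every fibre of the second projection, and these fibres are infinite. So $\eta=0$ and $\lambda=0$.
\end{proof}

\end{document}
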